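\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ui}{\overline\nu}
\newcommand{\orho}{\overline\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\kii}{\tilde\kappa}
\newcommand{\lii}{\tilde\lambda}
\newcommand{\hii}{\tilde h}
\newcommand{\kre}{\kappa^\star}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[A short proof of sharpness in contact processes]
{A short proof of sharpness\\ of the percolation transition\\
in three-state contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
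Van den Berg, Bj\"ornberg and Heydenreich showed that the percolation
transition is sharp for two three-state contact processes on $\ZZ^2$, in
one case under an assumption on convergence to equilibrium. We give a
short proof under the same hypotheses, valid in every dimension. Its main
step is that the \emph{square root} of the tail of the cluster size
satisfies Menshikov's differential inequality. We also give a brief
deduction of their results on the absence of `robust critical behaviour'.
\end{abstract}

\maketitle

\section{Introduction and background}

Contact processes with three states are used to model vegetation in arid
regions. Simulations led K\'efi et al.~\cite{Kefi} to suggest that such a
model can have power-law cluster sizes over a whole range of parameters.
Van den Berg, Bj\"ornberg and Heydenreich~\cite{BBH} proved that the
percolation transition is instead \emph{sharp}: if there is no infinite
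cluster, and the growth rates are all lowered slightly, then the cluster
size has an exponential tail. This note gives a simpler proof of their
theorem, which is Theorem~\ref{sharp_thm} below.

The proof in~\cite{BBH} builds on~\cite{Berg,BR} and is planar. It combines
a Russo--Seymour--Welsh theorem for dependent percolation, Talagrand's
influence inequality, positive association, a finite-size criterion, and a
delicate `stability coupling' that makes it possible to discretize time.
We need none of these. Beyond the graphical construction, our proof of
sharpness quotes only two textbook facts about Poisson processes, the
Poincar\'e inequality and Russo's formula.

The method we use is due to Duminil-Copin, Raoufi and
Tassion~\cite{DRT}, and rests on the \textsc{osss} inequality of O'Donnell,
Saks, Schramm and Servedio~\cite{OSSS}. The closest precedents are a
preprint of Beekenkamp~\cite{Bee}, which applies it to percolation in the
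ordinary two-state contact process on $\ZZ^d$, and the work of
Hutchcroft~\cite{Hut} on the random-cluster model. From the latter we take
the idea of reaching the cluster \emph{size} by exploring from a sparse
random set, the ghost field of~\cite{AB}. Other applications of the
\textsc{osss} inequality to particle systems are in~\cite{AABT,BDM}, and a
version for Poisson processes is in~\cite{LPY}.

Two observations keep the argument short. First, we treat the entire past
of a site in the graphical representation as a single random variable. The
Poincar\'e inequality bounds its influence, so time is never discretized.
(The Poincar\'e and \textsc{osss} inequalities are also used together, for
loop soups, in~\cite{Gao}.) Second, the state of a site depends on a window
of random size, which is correlated with the clusters nearby. We make no
attempt to decouple the two, and simply apply the Cauchy--Schwarz
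inequality. This costs a square root, but the square roots of the tail
probabilities then satisfy exactly the differential inequality of
Menshikov~\cite{Men}. Exponential decay follows with no renormalization.

\subsection{Contact processes}

Both models are Markov processes on $\{-1,0,1\}^{\ZZ^d}$. A site with $N$
nearest neighbours in state $1$ changes state at the following rates.
\begin{center}
\begin{tabular}{r|c|c}
Transition & Model A & Model B\\\hline
$0\to1$ & $h+\lambda N$ & $h+\lambda N$\\
$-1\to0$ & $\hii+\lii N$ & $\hii$\\
$1\to0$ & $\kappa$ & $\kappa$\\
$0\to-1$ & $\kii$ & $\kre$\\
$1\to-1$ & $0$ & $\kre$
\end{tabular}
\end{center}
Model A is based on~\cite{Kefi}, and Model B with $h=0$ is the process of
Remenik~\cite{Rem}. The \emph{up rates} are $\lambda,\lii,h,\hii$ in
Model~A and $\lambda,h,\hii$ in Model~B. The other two parameters are the
\emph{down rates}. The \emph{upper invariant measure} $\ui$ is the limiting
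law of the process started with every site in state $1$.

\subsection{Density-driven contact processes}

In a density-driven process, $\lambda$ and $h$ are given functions
$\Lambda$ and $H$ of the current density of $1$'s. Only its equilibria
concern us. These are the translation-invariant laws $\nu$ that are
stationary for the process with the constant rates
\begin{equation}\label{fixed_eq}
\lambda=\Lambda(\rho),\qquad h=H(\rho),\qquad
\text{where }\rho=\nu(\eta_0=1).
\end{equation}

\subsection{Outline}

Section~\ref{results_sec} states the results. In Section~\ref{robust_sec}
we derive nonrobustness from sharpness. The proof of sharpness, which does
not use that section, consists of the general lemmas of
Section~\ref{ingr_sec} and their application in Section~\ref{sharp_sec}.

\section{Main results}\label{results_sec}

Throughout, $d\ge2$ and the rates are strictly positive. For $d=2$, the
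three theorems below contain Theorems 2.4, 2.5 and 2.6 of~\cite{BBH}.

\subsection{Convergence to equilibrium}

For Model A we make the same assumption as~\cite{BBH}. Let $\mu^\xi_t$ be
the law at time $t$ of the process started from $\xi$, and let a subscript
$V$ denote the marginal on $V\subset\ZZ^d$.

\begin{assumption}\label{assump}
For each choice of positive rates, Model A has $\ui$ as its only invariant
law, and there are $C_1,C_2>0$ such that
\[
d_{\mathrm{tv}}(\mu^\xi_{t;V},\ui_V)\le C_1|V|e^{-C_2t}
\]
for all $\xi$, all $t\ge0$ and all finite $V$.
\end{assumption}

The constants may depend on the rates in any way. For Model B nothing is
assumed; the estimate we need is proved in Lemma~\ref{radius_lem}.

\subsection{Percolation and robustness}

Let $C_x$ be the nearest-neighbour cluster of $1$'s containing $x$, with
$C_x=\varnothing$ if $x$ is not in state $1$. Following~\cite{BBH}, call a
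law $\nu$ \emph{critical} if
\[
\nu(|C_0|\ge n)\to0\qquad\text{and}\qquad
\liminf_{n\to\infty}-\tfrac1n\log\nu(|C_0|\ge n)=0.
\]
The model of~\cite{Kefi} corresponds to
\begin{equation}\label{kefi_eq}
\Lambda(\rho)=\tfrac14\beta(1-\delta)(\eps-g\rho),\qquad
H(\rho)=\beta\delta\rho(\eps-g\rho),
\end{equation}
with $\beta,\eps,g>0$ and $0<\delta<1$.

\begin{theorem}[Lack of robustness]\label{kefi_thm}
Consider Model A under Assumption~\ref{assump}, or Model B. For almost
every choice of $\beta,\delta,\eps,g$ and of the rates other than
$\lambda,h$, the density-driven process given by~\eqref{kefi_eq} has no
critical equilibrium.
\end{theorem}

\begin{theorem}\label{general_thm}
Consider Model A under Assumption~\ref{assump}, or Model B, driven by
continuous functions $\Lambda,H\colon[0,1]\to(0,\infty)$. By an arbitrarily
small change of $\Lambda,H$ in the supremum norm, and of the other rates,
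one can obtain a density-driven process with no critical equilibrium.
\end{theorem}

\subsection{Sharpness of the percolation transition}

Both results rest on the following main theorem.

\begin{theorem}[Sharpness]\label{sharp_thm}
Consider Model A under Assumption~\ref{assump}, or Model B, with positive
rates such that $\ui(|C_0|=\infty)=0$. Keep the down rates fixed, strictly
decrease each up rate, and let $\ui'$ be the new upper invariant measure.
Then there is $c>0$ such that
\[
\ui'(|C_0|\ge n)\le e^{-cn}\qquad\text{for all }n\ge1.
\]
\end{theorem}

\section{Proofs of nonrobustness}\label{robust_sec}

Write $p$ for the vector of all rates, $\ui_p$ for the upper invariant
measure and $\orho(p)$ for its density of $1$'s. Call a map $\Phi$
\emph{pointwise Lipschitz} if
$\limsup_{p'\to p}|\Phi(p')-\Phi(p)|/|p'-p|<\infty$ at each $p$ in its
domain. A pointwise Lipschitz map from a Lebesgue null subset of $\RR^k$
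into $\RR^k$ has null image~\cite[Lemma~7.25]{Rud}. The next lemma is
proved in Section~\ref{lip_sec}.

\begin{lemma}\label{lip_lem}
In Model A under Assumption~\ref{assump}, and in Model B, $\ui_p$ is the
only invariant law. If an event $E$ depends on finitely many sites, then
$p\mapsto\ui_p(E)$ is pointwise Lipschitz.
\end{lemma}

Let $Z$ be the set of positive $p$ for which $\ui_p$ is critical. By the
lemma it is a Borel set. For fixed down rates, Theorem~\ref{sharp_thm}
shows that each ray from the origin in the space of up rates meets $Z$ at
most once. By Fubini's theorem in polar coordinates, $Z$ is null.

\begin{proof}[Proof of Theorem~\ref{kefi_thm}]
A critical equilibrium has density $\rho>0$. Also $\eps-g\rho>0$, since
otherwise no $1$'s would be created and stationarity would force $\rho=0$.
So the rates~\eqref{fixed_eq} are positive, and the equilibrium is $\ui_p$
for some $p\in Z$. Solving~\eqref{kefi_eq} gives
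\[
\beta=\frac{4\lambda+h/\orho(p)}{\eps-g\orho(p)},\qquad
\delta=\frac{h}{4\lambda\orho(p)+h}.
\]
On the null set $\{(p,\eps,g):p\in Z,\ \eps>g\orho(p)\}$, consider the map
that replaces the coordinates $(\lambda,h)$ by these values
$(\beta,\delta)$. It is pointwise Lipschitz, so its image is null. The
image contains every choice of parameters that has a critical equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general_thm}]
After a first small change we may assume that $\Lambda$ and $H$ are
Lipschitz. Let $\Phi$ be the map on $Z$ that replaces $(\lambda,h)$ by
\[
(a,b)=\big(\lambda-\Lambda(\orho(p)),\ h-H(\orho(p))\big).
\]
Again $\Phi(Z)$ is null. Choose a point outside it with $a,b$ small and
positive, and with its other coordinates close to the given rates. With
these rates, the process driven by $\Lambda+a$ and $H+b$ has no critical
equilibrium, by~\eqref{fixed_eq}.
\end{proof}

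\section{Ingredients from the literature}\label{ingr_sec}

The three lemmas of this section are variants of known results. We prove
them in the forms that we need.

\subsection{Graphical representation}

Attach to each site $x$ independent Poisson processes of \emph{marks} on
the time interval $(-\infty,0]$, as follows.
\begin{itemize}
\item \emph{Down marks:} $D_1$, at rate $\kappa$, for the transition
$1\to0$; and $D_2$, at rate $\kii$ in Model A and $\kre$ in Model B, for
transitions to $-1$.
\item \emph{Up marks:} $U_1$, at rate $h$, for $0\to1$; $U_2$, at rate
$\hii$, for $-1\to0$; and \emph{arrows} to $x$ from each neighbour $y$, at
rate $\lambda$ for $0\to1$ and, in Model A, at rate $\lii$ for $-1\to0$.
\end{itemize}
A mark performs its transition at $x$ if the state of $x$ allows it and,
for an arrow, if $y$ is in state $1$. (Simultaneous marks, which have
probability zero, are applied in a fixed order.) We call the collection
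$\omega_x$ of all marks attached to $x$ the \emph{line} at $x$. The lines
are i.i.d., and we write $\omega=(\omega_x)_{x\in\ZZ^d}$.

Each mark acts on configurations as an order-preserving map. Up marks never
lower a state and down marks never raise one. Hence the process increases
if we raise the initial configuration, add up marks, or delete down marks.
In particular, $\ui$ is stochastically increasing in the up rates. An event
is called \emph{increasing} if it is preserved by adding up marks and by
deleting down marks.

\subsection{Influences}

Fix the rates, and let $m^\uparrow$ and $m^\downarrow$ be the intensity
measures of the up and the down marks. For $0<q<1$, let $\PP_q$ be the law
of $\omega$ when the intensity is $qm^\uparrow+(1-q)m^\downarrow$. Let
$\omega^{(v)}$ be $\omega$ with the line at $v$ replaced by an independent
copy, and set
\[
I_v(E)=\PP_q\big(\omega\in E,\ \omega^{(v)}\notin E\big).
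\]

For a bounded measurable function $f$ of a Poisson process, let $\nabla_zf$
be the change in $f$ when the point $z$ is added. We quote the following
two facts. For a $\sigma$-finite intensity $m$, the Poincar\'e
inequality~\cite[Theorem~18.7]{LP} states that
\begin{equation}\label{poincare_eq}
\Var f\le\int\EE\big[(\nabla_zf)^2\big]\,m(dz).
\end{equation}
For the intensity $qm_1+(1-q)m_0$, with $m_0$ and $m_1$ finite, Russo's
formula~\cite[Theorem~19.1]{LP} states that
\begin{equation}\label{russo_eq}
\frac{d}{dq}\EE_qf=\int\EE_q[\nabla_zf]\,(m_1-m_0)(dz).
\end{equation}

\begin{lemma}\label{infl_lem}
If $E$ is increasing, then $\sum_vI_v(E)\le\frac d{dq}\PP_q(E)$ for almost
every $q$.
\end{lemma}

\begin{proof}
The function $q\mapsto\PP_q(E)$ is nondecreasing, so it is differentiable
at almost every $q$. Fix such a $q$ and let $f=\one_E$. Then $I_v(E)$ is
the expected conditional variance of $f$ given all lines other than
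$\omega_v$. Applying~\eqref{poincare_eq} to $\omega_v$ and summing over
$v$,
\[
\sum_vI_v(E)\le\int\EE_q|\nabla_zf|\,(m^\uparrow+m^\downarrow)(dz).
\]
Now $\nabla_zf\ge0$ for up marks and $\nabla_zf\le0$ for down marks. So,
by~\eqref{russo_eq}, the part of this integral coming from a bounded
space-time region $W$ is the rate at which the probability of $E$ grows
when $q$ is raised in $W$ only. Since $E$ is increasing, this is at most
$\frac d{dq}\PP_q(E)$. Let $W$ increase to all of space-time.
\end{proof}

\subsection{Explorations}

An \emph{exploration} reads the lines at distinct sites $v_1,\dots,v_\tau$
one after another, with $\tau<\infty$ almost surely. Whether it stops, and
which site it chooses next, are determined by the lines read so far. The
following is a form of the \textsc{osss} inequality, proved by the
resampling argument of~\cite{OSSS}.

\begin{lemma}\label{osss_lem}
Let $F\subseteq E$ be events, where $F$ is determined by the lines that an
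exploration reads. Then
\[
\PP_q(F)\big(1-\PP_q(E)\big)\le
\sum_v\PP_q(\omega_v\text{ is read})\,I_v(E).
\]
\end{lemma}

\begin{proof}
Run the exploration on $\omega$, and let $\omega'$ be an independent copy
of $\omega$. For $0\le k\le\tau$, form $\omega^k$ from $\omega$ by taking
the lines at $v_1,\dots,v_k$ from $\omega'$ instead.

The first $k-1$ lines read determine whether $\tau\ge k$ and, if so, they
determine $v_k$. Given these lines, the unread lines of $\omega$ and all
lines of $\omega'$ are still i.i.d.\ with their original law. So,
conditionally, $\omega^{k-1}$ has law $\PP_q$, and $\omega^k$ is obtained
from it by resampling the line at $v_k$. For the same reason,
$\omega^\tau$ has law $\PP_q$ given all the lines read. As $\omega^0\in E$
on $F$, we get
\begin{align*}
\PP_q(F)\big(1-\PP_q(E)\big)&=\PP_q(F,\ \omega^\tau\notin E)\\
&\le\sum_{k\ge1}\PP_q(\tau\ge k,\ \omega^{k-1}\in E,\ \omega^k\notin E)\\
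&=\sum_{k\ge1}\sum_v\PP_q(\tau\ge k,\ v_k=v)\,I_v(E).\qedhere
\end{align*}
\end{proof}

\subsection{Menshikov's inequality}

The next lemma and its proof are adapted from~\cite[Lemma~3.1]{DRT}. We let
the coefficient vary with the parameter, because Assumption~\ref{assump}
gives no uniformity in the rates.

\begin{lemma}\label{men_lem}
Let $a<b$, let $u_n\colon[a,b]\to(0,1]$, $n\ge0$, be nondecreasing
functions with $u_0=1$, and put $S_n=u_0+\dots+u_{n-1}$. Suppose that, for
some measurable $\alpha\colon[a,b]\to(0,1]$ and all $n\ge1$,
\begin{equation}\label{men_eq}
u_n'\ge\alpha\,\frac{n\,u_n}{S_n}\qquad\text{almost everywhere.}
\end{equation}
If $u_n(b)\to0$, then $u_n(a)\le e^{-cn}$ for some $c>0$ and all $n\ge1$.
\end{lemma}

\begin{proof}
Choose $a=q_0<q_1<q_2<q_3=b$, and let $\gamma>0$ be the smallest of the
three integrals $\int_{q_{j-1}}^{q_j}\alpha$. Recall that the increment of
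a nondecreasing function is at least the integral of its derivative.
By~\eqref{men_eq},
\[
\sum_{k=1}^n\frac{u_k'}{k}\ge\alpha\sum_{k=1}^n\frac{u_k}{S_k}
\ge\alpha\sum_{k=1}^n\log\frac{S_{k+1}}{S_k}=\alpha\log S_{n+1}.
\]
Integrating over $[q_2,q_3]$ gives
$\gamma\log S_{n+1}(q_2)\le\sum_{k=1}^nu_k(b)/k=o(\log n)$. Hence
$S_n(q_2)\le\sqrt n$ for large $n$. Next, integrating
$(\log u_n)'\ge\alpha n/S_n$ over $[q_{j-1},q_j]$ gives
\[
u_n(q_{j-1})\le\exp\big(-\gamma n/S_n(q_j)\big),\qquad n\ge1.
\]
For $j=2$ this shows that $S:=\sum_{n\ge0}u_n(q_1)$ is finite. For $j=1$ it
then shows that $u_n(a)\le e^{-\gamma n/S}$.
\end{proof}

\section{Proof of sharpness}\label{sharp_sec}

We first show that the equilibrium state of a site can be found by reading
the lines near it. We then use this to explore clusters, and
verify~\eqref{men_eq}.

\subsection{Coupling from the past}

The construction is that of Propp and Wilson~\cite{PW}, made local as
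in~\cite{BS}. Let $|\cdot|$ be the maximum norm on $\ZZ^d$ and
$V_r=\{x:|x|\le r\}$. For an integer $r\ge1$, start at time $-r$ with all
sites in state $1$, and apply only the marks in the box
$(x+V_r)\times(-r,0]$. Let $\eta_x^{+,r}$ be the resulting state of $x$ at
time $0$. Define $\eta_x^{-,r}$ in the same way, starting with all sites in
state $-1$.

By monotonicity, any evolution that obeys the marks in this box has its
state at $(x,0)$ between $\eta_x^{-,r}$ and $\eta_x^{+,r}$, whatever it
does outside the box. In particular $\eta_x^{+,r}$ is nonincreasing in $r$.
Put
\[
\eta_x=\lim_{r\to\infty}\eta_x^{+,r},\qquad
R_x=\inf\{r\ge1:\eta_x^{-,r}=\eta_x^{+,r}\}.
\]
The event $\{\eta_x=1\}$ is increasing. The marks in the box determine
whether $R_x\le r$ and, if so, they determine $\eta_x$.

\begin{lemma}\label{radius_lem}
In Model A under Assumption~\ref{assump}, and in Model B, for any positive
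rates, $\PP(R_0>r)$ tends to $0$ faster than every power of $r$.
\end{lemma}

\begin{proof}
Let $t=\sqrt r$. By a \emph{path} we mean a space-time path within the time
interval $[-t,0]$ that moves forward along lines, may jump along arrows,
and ends at $(0,0)$. Let $G$ be the event that every path uses fewer than
$r$ arrows. If $L$ is the total rate of arrows to a site, the expected
number of sequences of $r$ arrows that a path can use is $(Lt)^r/r!$. So
\[
\PP(G^c)\le(Lt)^r/r!\le(eL/\sqrt r)^r.
\]
On $G$ all paths stay in $V_{r-1}$.

\smallskip
\emph{Model A.} Let $X^\pm$ be the state at $(0,0)$ of the process on
$\ZZ^d$ started at time $-t$ with all sites in state $\pm1$. Information
reaches $(0,0)$ only along paths, so on $G$ we have
$X^-\le\eta_0^{-,r}\le\eta_0^{+,r}\le X^+$. Since $X^-\le X^+$ always,
Assumption~\ref{assump} with $V=\{0\}$ gives
\[
\PP(R_0>r,\ G)\le\EE X^+-\EE X^-\le4C_1e^{-C_2t}.
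\]

\emph{Model B.} Let $G'$ be the event that every site of $V_r$ has a $D_2$
mark in $(-r,-t]$. It fails with probability at most
$|V_r|e^{-\kre(r-t)}$. Call $(x,s)$ \emph{barren} if the latest mark of
type $D_2$ or $U_2$ at $x$, up to time $s$, is a $D_2$. On $G'$, in both of
the evolutions defining $\eta_0^{\pm,r}$, the points of $V_r\times[-t,0]$
in state $-1$ are exactly the barren ones. Call a path \emph{open} if it
meets no barren point and no $D_1$ mark.

Suppose that $G$ and $G'$ occur and that $R_0>r$. Then $\eta_0^{+,r}=1$ and
$\eta_0^{-,r}=0$. No open path meets a $U_1$ mark, since that mark would
send a $1$ to $(0,0)$ in the lower evolution. On the other hand, tracing
back the ancestry of the $1$ in the upper evolution gives an open path that
starts at a $U_1$ mark or at time $-t$. It must therefore start at time
$-t$.

Which paths are open is determined by the marks other than $U_1$. Condition
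on these, and select one open path starting at time $-t$, if there is one.
It avoids the $U_1$ marks with probability $e^{-ht}$. Thus
$\PP(R_0>r,\ G,\ G')\le e^{-ht}$.
\end{proof}

Hence every $R_x$ is almost surely finite. The process started at time $-T$
from any configuration has state $\eta_x$ at $(x,0)$ as soon as $T\ge R_x$.
It follows that $\eta$ has law $\ui$, and that there is no other invariant
law. From now on, clusters are those of $\eta$.

\subsection{Proof of Theorem~\ref{sharp_thm}}

Define $\PP_q$ using the given rates, those with $\ui(|C_0|=\infty)=0$. Put
\[
\psi_n(q)=\PP_q(|C_0|\ge n),\qquad u_n=\sqrt{\psi_n},\qquad
S_n=u_0+\dots+u_{n-1}.
\]
Multiplying all rates by a constant only rescales time. So, under $\PP_q$,
the law of $\eta$ is the upper invariant measure for the original down
rates and $q/(1-q)$ times the original up rates. Thus $\psi_n(1/2)\to0$.
Also, by monotonicity, $\ui'(|C_0|\ge n)\le\psi_n(a)$ for all $n$ if
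$a<1/2$ is close enough to $1/2$.

For $n\ge1$ we have $0<\psi_n\le\psi_1<1$. Indeed $\eta_x=1$ if the last
two marks at $x$ are $U_2$ and then $U_1$, while $\eta_x\neq1$ if the last
is $D_1$. By Lemma~\ref{men_lem} with $b=1/2$, it only remains to
prove~\eqref{men_eq}.

Fix $q$ and $n\ge1$, and let $E$ be the increasing event $\{|C_0|\ge n\}$.
Independently of $\omega$, choose a set $\Gamma\subseteq V_n$ by including
each site independently with probability $1/n$. To \emph{test} a site $y$
means to read the unread lines in $y+V_r$ for $r=1,2,\dots$, stopping at
$r=R_y$. This reveals $\eta_y$. Test all the sites of $\Gamma$. Then, as
long as some untested site of $V_n$ is adjacent to a tested site in state
$1$, test such a site. We make all choices according to a fixed ordering of
$\ZZ^d$, so that for each value of $\Gamma$ this is an exploration.

Let $F\subseteq E$ be the event that the tested sites in state $1$ include
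a connected set of $n$ sites containing $0$. If $E$ occurs, then $C_0$
includes a connected set of $n$ sites containing $0$. This set lies in
$V_n$, and all of it is tested if $\Gamma$ meets it. Therefore
\begin{equation}\label{success_eq}
\PP_q(F)\ge\big(1-(1-1/n)^n\big)\psi_n\ge\psi_n/2.
\end{equation}

Next we bound the probability that a given line is read. Let $\pi_y$ be the
conditional probability, given $\omega$, that $y$ is tested. A site $y$ is
tested only if $\Gamma$ contains $y$ or meets the cluster of a neighbour of
$y$. A union bound, together with $\pi_y\le1$, gives
\[
\pi_y\le\frac1n\Big(1+\sum_{z\sim y}\min\{|C_z|,n-1\}\Big)
=\frac1n\Big(1+\sum_{z\sim y}\sum_{k=1}^{n-1}\one\{|C_z|\ge k\}\Big).
\]
The indicator $\one\{|C_z|\ge k\}$ has $L^2$ norm $u_k$. So
$\|\pi_y\|_2\le2dS_n/n$, by the triangle inequality. The line at $v$ is
read only if some tested site $y$ has $R_y\ge|v-y|$. By the Cauchy--Schwarz
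inequality,
\begin{equation}\label{read_eq}
\PP_q(\omega_v\text{ is read})
\le\sum_y\EE_q\big[\pi_y\one\{R_y\ge|v-y|\}\big]
\le\frac{2dS_n}{n}\,K(q),
\end{equation}
where
\[
K(q)=\sum_{y\in\ZZ^d}\PP_q(R_0\ge|y|)^{1/2}.
\]
By Lemma~\ref{radius_lem}, $1\le K(q)<\infty$ for every $q$. Each term of
the sum involves only a bounded space-time region and so is continuous in
$q$. Hence $K$ is measurable.

Apply Lemma~\ref{osss_lem} for each value of $\Gamma$, and average.
With~\eqref{success_eq}, \eqref{read_eq} and Lemma~\ref{infl_lem}, this
gives, for almost every $q$,
\[
\frac{\psi_n}{2}\,(1-\psi_1)
\le\frac{2dKS_n}{n}\sum_vI_v(E)
\le\frac{2dKS_n}{n}\,\psi_n'.
\]
Substituting $\psi_n=u_n^2$, we obtain
\[
u_n'\ge\frac{1-\psi_1}{8dK}\cdot\frac{n\,u_n}{S_n}.
\]
This is~\eqref{men_eq} with $\alpha=(1-\psi_1)/(8dK)$, and the theorem is
proved.
\qed

\subsection{Proof of Lemma~\ref{lip_lem}}\label{lip_sec}

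Uniqueness was shown after Lemma~\ref{radius_lem}. Suppose that each rate
in $p'$ differs from the corresponding rate in $p$ by a fraction at most
$s<1$. Marks $\omega'$ with rates $p'$ can be obtained from marks $\omega$
with rates $p$ by deleting each mark independently with probability at most
$s$, and adding independent marks at no more than $s$ times the original
rates.

Let $N_r$ be the number of marks of $\omega$ in $V_r\times(-r,0]$. If
$R_0(\omega)=r$, then $\eta_0(\omega')=\eta_0(\omega)$ unless a mark is
added or deleted in this box. Given $\omega$, that has probability at most
$s(N_r+\EE N_r)$. By the Cauchy--Schwarz inequality,
\[
\PP\big(\eta_0(\omega')\ne\eta_0(\omega)\big)
\le2s\sum_{r\ge1}\|N_r\|_2\,\PP(R_0=r)^{1/2}.
\]
The sum depends only on $p$. It is finite by Lemma~\ref{radius_lem}, since
$\|N_r\|_2=O(r^{d+1})$. A union bound over the sites on which $E$ depends
completes the proof.
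\qed

\end{document}
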